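\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbf E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\irr}{\mathrm{Irr}(\G)}
\newcommand{\pol}{\mathrm{Pol}(\G)}
\newcommand{\polE}{\mathrm{Pol}_{\E}(\G)}
\newcommand{\ii}{\mathrm i}
\newcommand{\s}{\mathrm s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Short proofs for Sidon sets of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Wang characterized the Sidon sets of an arbitrary compact quantum group, and proved that they are $\Lambda(p)$-sets for every $1<p<\infty$, as are all interpolation sets of bounded $L^\infty$-multipliers. We give short proofs of both theorems. The second is obtained from a single Gaussian average, without Stein's interpolation theorem or the noncommutative Khintchine inequality in $L^p$. The argument also lowers the growth of the $\Lambda(p)$-constant from $p$ to the optimal order $\sqrt p$.
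\end{abstract}

\maketitle

\section*{Introduction}

Two facts underlie the theory of Sidon sets for compact abelian groups. The Sidon property is equivalent to an interpolation property for Fourier coefficients, and it implies the $\Lambda(p)$ property with a constant of order $\sqrt p$ \cite{Ru}. The theory was carried over to compact groups in \cite{FR,HR} and to duals of discrete groups in \cite{Pic,Ha}. After a partial result of Blendek and Michali\v{c}ek \cite{BM} in the Kac case, Wang \cite{W} proved the equivalence and the $\Lambda(p)$ property for all compact quantum groups. We know of no other proof in this generality. This note simplifies his two theorems, with no added hypothesis.

(1) \emph{Characterizations of Sidon sets.} Theorem \ref{thm:char} is \cite[Theorem 3.3]{W}, which contains the answer to Picardello's question on strong Sidon sets. The one step that is not routine duality is the passage from polynomials to bounded elements. The classical argument \cite[(37.2)]{HR} uses an approximate unit, and is adapted to coamenable quantum groups in \cite[Remark 3.7]{W}. We observe that the Sidon inequality itself supplies the required kernels, through Helly's theorem. The classical argument then works without coamenability.

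(2) \emph{The $\Lambda(p)$ property.} Theorem \ref{thm:lambda} and Corollary \ref{cor:lambda} contain \cite[Theorem 4.8 and Corollary 4.9]{W}, and most of the simplification lies here. The original proof first develops $L^p$-multipliers, by duality and repeated Stein interpolation. It then goes through a characterization of $\Lambda(p)$-sets \cite[Theorem 4.7]{W}, for which the Fourier coefficients are diagonalized and the Khintchine inequality for Haagerup's spaces is applied twice. We bypass all of this. The multiplier estimate follows by testing on one matrix of rank one, and the rest is a moment computation inside the algebra of polynomials. As there is only one randomization, the constant has order $\sqrt p$. This is the improvement suggested in \cite[Remark 4.12]{W}.

Several ideas are borrowed. The scheme of randomizing and then undoing the randomization by a multiplier is that of \cite{Ru,FR}. From \cite{W} we keep the exchange of left and right multipliers by the unitary antipode, the use of matrix units to bound the modular matrices, and interpolation between $L^2$ and $L^\infty$. The comparison of Gaussian and unitary matrices through the polar decomposition comes from Marcus and Pisier \cite{MP}. The Gaussian series below, with its square functions in the Kac case, appears in Youn's work on Helgason's theorem \cite[Section 3]{Y}. The estimate of pairings in Lemma \ref{lem:wick} goes back to Haagerup and Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{Bu}; we include its proof. Apart from textbook results, we assume only the background listed in Section 1. No result proved in \cite{W} is used.

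\section{Preliminaries}

\subsection{Compact quantum groups}
We use Woronowicz's theory \cite{Wo} with the conventions of \cite{W}. Let $\G$ be a compact quantum group, with comultiplication $\Delta$, Haar state $h$ and algebras $\pol\subset C_r(\G)\subset L^\infty(\G)$. Here $\pol$ is norm dense in $C_r(\G)$ and weak* dense in $L^\infty(\G)$, on which $\Delta$ and $h$ are normal and $h$ is faithful.

For $\pi\in\irr$ choose a unitary representative $u^{(\pi)}$, of size $n_\pi$, whose modular matrix is diagonal: $Q_\pi=\mathrm{diag}(q_1,\dots,q_{n_\pi})$. Then $q_i>0$ and $d_\pi=\sum_i q_i=\sum_i q_i^{-1}$. We omit $\pi$ when it is fixed. The coefficients $u^{(\pi)}_{ij}$ form a basis of $\pol$, with $\Delta u_{ij}=\sum_k u_{ik}\otimes u_{kj}$ and counit $\epsilon(u_{ij})=\delta_{ij}$. This basis is orthogonal for both $h(x^*y)$ and $h(yx^*)$, and
\begin{equation}\label{eq:schur}
h(u_{ij}^*u_{ij})=\frac{1}{d\,q_i},\qquad h(u_{ij}u_{ij}^*)=\frac{q_j}{d}.
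\end{equation}
The modular group $\sigma$ of $h$ and the unitary antipode $R$ act by
\begin{equation}\label{eq:R}
\sigma_z(u_{ij})=(q_iq_j)^{\ii z}u_{ij},\qquad R(u_{ij})=(q_j/q_i)^{1/2}u_{ji}^*.
\end{equation}
The map $R$ is a $*$-antiautomorphism of $C_r(\G)$, so it is isometric. The unitarity of $u$ gives the first identity below, and applying $R$ to $\sum_i u_{il}^*u_{ik}=\delta_{kl}$ gives the second:
\begin{equation}\label{eq:unitary}
\sum_i u_{ki}u_{li}^*=\delta_{kl},\qquad \sum_i q_i^{-1}u_{ki}^*u_{li}=\delta_{kl}\,q_k^{-1}.
\end{equation}

\subsection{Noncommutative $L^p$-spaces}
Embed $L^\infty(\G)$ in its predual $L^1(\G)$ by $x\mapsto h(\cdot\,x)$. Then $\pol$ is dense in $L^1(\G)$. As in \cite{W}, $\|\cdot\|_p$ denotes the norm of the complex interpolation space $(L^\infty(\G),L^1(\G))_{1/p}$. These norms increase with $p$, are log-convex in $1/p$, and satisfy $\|x\|_2^2=h(x^*x)$.

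We also use the norms $\|\cdot\|_{p,\s}\le\|\cdot\|_\infty$ on $L^\infty(\G)$ that come from Kosaki's symmetric embedding. Two standard facts about them are needed. First,
\begin{equation}\label{eq:sym}
\|x\|_{p}=\|\sigma_{\ii/(2p)}(x)\|_{p,\s},\qquad x\in\pol .
\end{equation}
Indeed, if $D$ is the density of $h$, then $\|x\|_p$ and $\|x\|_{p,\s}$ are the Haagerup norms of $xD^{1/p}$ and $D^{1/(2p)}xD^{1/(2p)}$ \cite[Section 9]{Ko}. Second, these norms form a complex interpolation scale (see \cite{Ko} and the reiteration theorem \cite[Theorem 4.6.1]{BL}). Thus, if $f$ is an entire $L^\infty(\G)$-valued function which is bounded on the strip $0\le\re z\le1$, and if $2<p<\infty$, then
\begin{equation}\label{eq:lines}
\|f(2/p)\|_{p,\s}\le\sup_{t\in\mathbb R}\|f(\ii t)\|_\infty^{1-2/p}\ \sup_{t\in\mathbb R}\|f(1+\ii t)\|_{2,\s}^{2/p}.
\end{equation}

By \eqref{eq:schur}, \eqref{eq:R} and \eqref{eq:sym}, the $u_{ij}^{(\pi)}$ are orthogonal for the Hilbert norm $\|\cdot\|_{2,\s}$, and
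\begin{equation}\label{eq:symtwo}
\|u_{ij}\|_{2,\s}^2=d^{-1}(q_j/q_i)^{1/2}.
\end{equation}
Since $(q_j/q_i)^{1/2}\le\frac12(q_i^{-1}+q_j)$, we obtain, first on $\pol$ and then by continuity,
\begin{equation}\label{eq:mean}
\|x\|_{2,\s}^2\le\tfrac12\,h(x^*x+xx^*),\qquad x\in C_r(\G).
\end{equation}

\section{Fourier coefficients and multipliers}

The Fourier transform of a functional $\varphi$ is $\hat\varphi(\pi)=(\varphi\otimes\iota)((u^{(\pi)})^*)$. In particular this defines $\hat x$ for $x\in L^1(\G)$, and $\hat x$ determines $x$. Put
\[
A_\pi(x)=d_\pi\hat x(\pi)Q_\pi,\qquad \|\hat x\|_1=\sum_\pi\Tr|A_\pi(x)|,\qquad A(\G)=\{x\in L^1(\G):\|\hat x\|_1<\infty\}.
\]
For a family of matrices $A=(A_\pi)$ with $\sum_\pi\Tr|A_\pi|<\infty$, set
\[
P(A)=\sum_\pi\Tr(A_\pi u^{(\pi)}),\qquad\text{where }\Tr(Au)=\sum_{i,j}A_{ji}u_{ij}.
\]
As $u$ is unitary, the singular value decomposition of $A$ gives $\|\Tr(Au)\|_\infty\le\Tr|A|$. Hence the series converges in $C_r(\G)$. By \eqref{eq:schur} we have $A_\pi(P(A))=A_\pi$, so every $x\in A(\G)$ is the sum of its Fourier series $P(A(x))$. Directly from the definitions,
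\begin{equation}\label{eq:pair}
\varphi(P(A)^*)=\sum_\pi\Tr(A_\pi^*\hat\varphi(\pi)),\qquad\varphi\in C_r(\G)^*.
\end{equation}

A family $a\in\prod_\pi\mathbb M_{n_\pi}$ defines left and right multipliers $m_a^L$ and $m_a^R$ on $\pol$, which send the matrix $u^{(\pi)}$ entrywise to $a_\pi u^{(\pi)}$ and $u^{(\pi)}a_\pi$. In other words,
\[
m_a^LP(A)=P(Aa),\qquad m_a^RP(A)=P(aA).
\]
We write $\|a\|_{\mathrm M}$ for the larger of the operator norms of these two maps on $(\pol,\|\cdot\|_\infty)$. If $\varphi\in C_r(\G)^*$ and $a_\pi=[\varphi(u_{ij}^{(\pi)})]$, then
\begin{equation}\label{eq:conv}
m_a^L=(\varphi\otimes\iota)\Delta,\qquad m_a^R=(\iota\otimes\varphi)\Delta,\qquad \|a\|_{\mathrm M}\le\|\varphi\|.
\end{equation}

The first inequality of the next lemma is a case of \cite[Proposition 2.7]{W}, where the proof, by duality and interpolation, is based on a communication of Junge.

\begin{lem}\label{lem:two}
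Suppose that $\|a\|_{\mathrm M}\le C$. Then $\|Q_\pi^{1/4}a_\pi Q_\pi^{-1/4}\|\le C$ for all $\pi$, and $\|m_a^Rx\|_{2,\s}\le C\|x\|_{2,\s}$ for all $x\in\pol$.
\end{lem}

\begin{proof}
Fix $\pi$. Put $b=Q^{1/4}aQ^{-1/4}$, $v=Q^{1/4}uQ^{-1/4}$ and $[B]=\Tr(Bv)$ for $B\in\mathbb M_n$. Then
\[
m_a^L[B]=[Bb],\qquad m_a^R[B]=[bB].
\]
By \eqref{eq:R} we have $R(v_{ij})=v_{ji}^*$. Hence $R([B])^*=[B^*]$, and so $\|[B^*]\|_\infty=\|[B]\|_\infty$.

Let $t=\|b\|$ and choose unit vectors with $b\xi=t\eta$ and $b^*\eta=t\xi$. The matrix $B=\xi\eta^*$ satisfies $bBb=t^2B^*$. Therefore
\[
t^2\|[B]\|_\infty=\|[bBb]\|_\infty=\|m_a^Lm_a^R[B]\|_\infty\le C^2\|[B]\|_\infty,
\]
and $t\le C$. Finally, \eqref{eq:symtwo} gives $\|[B]\|_{2,\s}^2=d^{-1}\Tr(B^*B)$ for every $B$. So $m_a^R$ has norm at most $C$ on each of the mutually orthogonal coefficient spaces.
\end{proof}

One interpolation now bounds a multiplier in $L^p$ by ordinary moments.

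\begin{lem}\label{lem:moment}
Suppose that $\|a\|_{\mathrm M}\le C$, and let $r\ge2$ be an integer. Then
\[
\|m_a^Ry\|_{2r,\s}^{2r}\le \tfrac12\,C^{2r}\,h\big((y^*y)^r+(yy^*)^r\big),\qquad y\in\pol.
\]
\end{lem}

\begin{proof}
By density and Lemma \ref{lem:two}, $m_a^R$ extends to a map on $C_r(\G)$ of norm at most $C$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_{2,\s}$. For $\varepsilon>0$ consider the entire $C_r(\G)$-valued function
\[
F(z)=y\,(y^*y+\varepsilon)^{(rz-1)/2}=(yy^*+\varepsilon)^{(rz-1)/2}\,y .
\]
It satisfies $F(1/r)=y$ and
\[
F(z)^*F(z)\le(y^*y+\varepsilon)^{r\re z},\qquad F(z)F(z)^*\le(yy^*+\varepsilon)^{r\re z}.
\]
Thus $F$ is bounded on the strip and $\|F(\ii t)\|_\infty\le1$. Moreover, by \eqref{eq:mean},
\[
\|F(1+\ii t)\|_{2,\s}^2\le\tfrac12\,h\big((y^*y+\varepsilon)^r+(yy^*+\varepsilon)^r\big).
\]
Apply \eqref{eq:lines} to $f=m_a^R\circ F$ with $p=2r$, and let $\varepsilon\to0$.
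\end{proof}

\section{Characterizations of Sidon sets}

Let $\E\subset\irr$. We denote by $\polE$, $C_\E(\G)$ and $L^\infty_\E(\G)$ the spaces of those $x$ in $\pol$, $C_r(\G)$ and $L^\infty(\G)$ for which $\hat x$ vanishes outside $\E$. The space $\ell^\infty(\E)$ consists of the families of matrices $a=(a_\pi)_{\pi\in\E}$ with $\|a\|_\infty=\sup_\pi\|a_\pi\|<\infty$, and $c_0(\E)$ of those that vanish at infinity.

\begin{defn}
The set $\E$ is a \emph{Sidon set} with constant $K$ if $\|\hat x\|_1\le K\|x\|_\infty$ for every $x\in\polE$.
\end{defn}

We shall use Helly's theorem in the following form \cite[Section 1.9]{Me}. If $V$ is a normed space and $\lambda$ is a functional of norm at most $K$ on a finite-dimensional subspace of $V^*$, then $\lambda$ is the evaluation at some $\omega\in V$ with $\|\omega\|\le K+1$.

\begin{thm}\label{thm:char}
For every compact quantum group $\G$ and every $\E\subset\irr$, the following are equivalent:
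\begin{enumerate}
\item $\E$ is a Sidon set;
\item each $a\in\ell^\infty(\E)$ equals $\hat\varphi|_\E$ for some $\varphi\in C_r(\G)^*$;
\item each $a\in c_0(\E)$ equals $\hat x|_\E$ for some $x\in L^1(\G)$;
\item $L^\infty_\E(\G)\subset A(\G)$;
\item $C_\E(\G)\subset A(\G)$;
\item $\|\hat x\|_1\le K\|x\|_\infty$ on $C_\E(\G)$ for some $K$;
\item $\|\hat x\|_1\le K\|x\|_\infty$ on $L^\infty_\E(\G)$ for some $K$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(7)$. Let $K$ be the Sidon constant, let $x\in L^\infty_\E(\G)$ and let $\mathbf F\subset\E$ be finite. For $y\in\mathrm{Pol}_{\mathbf F}(\G)$ we have $|\epsilon(y)|=|\sum_\pi\Tr A_\pi(y)|\le K\|y\|_\infty$. Apply Helly's theorem to $V=(\pol,\|\cdot\|_1)$, whose dual is $L^\infty(\G)$. We obtain a functional $\omega=h(\cdot\,z)$, with $z\in\pol$ and $\|\omega\|\le K+1$, which agrees with $\epsilon$ on $\mathrm{Pol}_{\mathbf F}(\G)$.

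The family $w_\pi=[\omega(u_{ij}^{(\pi)})]$ is finitely supported, and $w_\pi=1$ for $\pi\in\mathbf F$. The identity $(\iota\otimes\omega)\Delta(y)=P(wA(y))$ holds on $\pol$ by \eqref{eq:conv}, hence on $L^\infty(\G)$ by weak* continuity. So $(\iota\otimes\omega)\Delta(x)$ lies in $\polE$ and has the same coefficients as $x$ on $\mathbf F$. Consequently
\[
\sum_{\pi\in\mathbf F}\Tr|A_\pi(x)|\le K\|(\iota\otimes\omega)\Delta(x)\|_\infty\le K(K+1)\|x\|_\infty .
\]
As $\mathbf F$ is arbitrary, (7) follows. The Fourier series of $x$ then converges in norm, and (1), applied to its partial sums, brings the constant back to $K$.

The implications $(7)\Rightarrow(4)\Rightarrow(5)$ and $(7)\Rightarrow(6)\Rightarrow(5)$ are immediate. The closed graph theorem, applied to $x\mapsto A(x)$ on $C_\E(\G)$, gives $(5)\Rightarrow(1)$.

For the remaining implications, recall that the functionals on $c_0(\E)$ are the maps $\lambda_A(a)=\sum_{\pi\in\E}\Tr(A_\pi^*a_\pi)$, with $\|\lambda_A\|=\sum_\pi\Tr|A_\pi|<\infty$.

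$(1)\Rightarrow(2)$. The linear functional $x^*\mapsto\sum_\pi\Tr(A_\pi(x)^*a_\pi)$, defined for $x\in\polE$, has norm at most $K\|a\|_\infty$. By \eqref{eq:pair}, any Hahn--Banach extension $\varphi$ satisfies $\hat\varphi|_\E=a$.

$(1)\Rightarrow(3)$. The contraction $x\mapsto\hat x|_\E$ maps $L^1(\G)$ into $c_0(\E)$, because $\pol$ is dense. By \eqref{eq:pair}, its adjoint is $\lambda_A\mapsto P(A)^*$. This adjoint is bounded below by (1) and density, so the map is onto.

$(2)\text{ or }(3)\Rightarrow(1)$. In either case each $a\in c_0(\E)$ equals $\hat\varphi|_\E$ for some $\varphi\in C_r(\G)^*$. By \eqref{eq:pair}, $|\lambda_{A(x)}(a)|\le\|\varphi\|$ for all $x$ in the unit ball of $\polE$. The uniform boundedness principle shows that $\|\lambda_{A(x)}\|=\|\hat x\|_1$ is bounded on that ball.
\end{proof}

\begin{rem}
For the dual of a discrete group, (3) is Picardello's definition of a strong Sidon set. So Sidon sets and strong Sidon sets coincide in every discrete group, as was first shown in \cite{W}.
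\end{rem}

\section{The $\Lambda(p)$ property}

\subsection{Gaussian moments}
Let $(g_k)$ be independent standard complex Gaussian variables, normalized by $\Ex|g_k|^2=1$.

\begin{lem}\label{lem:wick}
Let $y_1,\dots,y_N$ be elements of a unital C*-algebra $\mathcal A$ with $\sum_ky_k^*y_k\le\gamma^2$ and $\sum_ky_ky_k^*\le\gamma^2$. Put $X=\sum_kg_ky_k$. Then, for every integer $r\ge1$,
\[
\Ex[(X^*X)^r]\le r!\,\gamma^{2r},\qquad \Ex[(XX^*)^r]\le r!\,\gamma^{2r}.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first inequality. Wick's formula reads
\[
\Ex[(X^*X)^r]=\sum_{\rho\in S_r}\ \sum_{k_1,\dots,k_r}y_{k_1}^*y_{k_{\rho(1)}}\cdots y_{k_r}^*y_{k_{\rho(r)}}.
\]
Fix $\rho$. Each index $k_j$ occurs in exactly two factors, which we call $z_{k_j}$ and $z'_{k_j}$ from left to right. Replace them by the row $\sum_kz_k\otimes e_{1k}^{(j)}$ and the column $\sum_kz'_k\otimes e_{k1}^{(j)}$ in $\mathcal A\otimes\mathbb M_N^{\otimes r}$, where $e^{(j)}_{kl}$ are the matrix units of the $j$-th copy of $\mathbb M_N$. Each of these $2r$ elements has norm at most $\gamma$. Since $e_{1k}e_{l1}=\delta_{kl}e_{11}$, their product is the inner sum above tensored with $e_{11}^{\otimes r}$. So the inner sum has norm at most $\gamma^{2r}$.
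\end{proof}

\subsection{Interpolation sets and Sidon sets}

\begin{defn}
We call $\E\subset\irr$ an \emph{interpolation set} with constant $K\ge1$ if every finitely supported $a\in\ell^\infty(\E)$ extends to a family $\tilde a$ on $\irr$ with $\|\tilde a\|_{\mathrm M}\le K\|a\|_\infty$. For $1<p<\infty$, we call $\E$ a \emph{$\Lambda(p)$-set} if $\|x\|_p\le C\|x\|_1$ on $\polE$ for some $C$.
\end{defn}

An interpolation set of $\mathrm M(L^\infty(\G))$ in the sense of \cite[Definition 3.13]{W} has this extension property for all $a\in\ell^\infty(\E)$, so it is covered by the next theorem.

\begin{thm}\label{thm:lambda}
Let $\G$ be a compact quantum group and let $\E\subset\irr$ be an interpolation set with constant $K$. Then, for all $x\in\polE$,
\[
\|x\|_p\le2K^6\sqrt p\,\|x\|_2\quad(2\le p<\infty),\qquad
\|x\|_p\le32K^{18}\sqrt p\,\|x\|_1\quad(1<p<\infty).
\]
In particular, $\E$ is a $\Lambda(p)$-set for every $1<p<\infty$.
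\end{thm}

\begin{proof}
Put $\kappa=K^4$. For $\pi\in\E$, extend the family whose only nonzero entry is $a_\pi=e_{ij}$. Lemma \ref{lem:two} gives $q_i/q_j\le\kappa$. Since $\sum_i q_i=\sum_i q_i^{-1}$, we have $\min_i q_i\le1\le\max_i q_i$. Hence
\begin{equation}\label{eq:Q}
\kappa^{-1}\le q_i\le\kappa,\qquad d_\pi\le\kappa\, n_\pi\qquad(\pi\in\E).
\end{equation}

Let $x=P(A)\in\polE$ and let $r\ge2$ be an integer. For the finitely many $\pi$ with $A_\pi\neq0$, take independent Gaussian matrices $Z_\pi=n_\pi^{-1/2}[g_{ij}^{(\pi)}]$, and set
\[
X=P(ZA)=\sum_{\pi,i,j}g_{ij}^{(\pi)}y_{ij}^{(\pi)},\qquad y_{ij}=n^{-1/2}\sum_kA_{jk}u_{ki}.
\]

We first bound the moments of $X$. For each $\pi$, \eqref{eq:unitary} gives
\[
\sum_{i,j}y_{ij}y_{ij}^*=\frac1n\sum_{j,k}|A_{jk}|^2,\qquad
\sum_{i,j}q_i^{-1}y_{ij}^*y_{ij}=\frac1n\sum_{j,k}q_k^{-1}|A_{jk}|^2=\frac dn\,\|\Tr(Au)\|_2^2,
\]
the last equality by \eqref{eq:schur}. In view of \eqref{eq:Q}, both $\sum_{i,j}y_{ij}y_{ij}^*$ and $\sum_{i,j}y_{ij}^*y_{ij}$ are at most $\kappa^2\|\Tr(Au)\|_2^2$. Summing over $\pi$, we may apply Lemma \ref{lem:wick} with $\gamma=\kappa\|x\|_2$:
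\begin{equation}\label{eq:X}
\tfrac12\,\Ex\,h\big((X^*X)^r+(XX^*)^r\big)\le r!\,(\kappa\|x\|_2)^{2r}.
\end{equation}

Next we recover $x$ from $X$. We have $\Ex|Z_\pi|^2=1$, and $\Ex|Z_\pi|^4\le2$ by Lemma \ref{lem:wick} applied to the matrices $n_\pi^{-1/2}e_{ij}$. For $t\ge0$ we have $2t-3t^2+t^4=t(t-1)^2(t+2)\ge0$. Hence, as matrices,
\[
\Ex|Z_\pi|\ge\tfrac12\big(3\,\Ex|Z_\pi|^2-\Ex|Z_\pi|^4\big)\ge\tfrac12 .
\]
Write $Z_\pi=U_\pi|Z_\pi|$ for the polar decomposition. Put $a_\pi=(\Ex|Z_\pi|)^{-1}U_\pi^*$ on the support of $A$, and $a_\pi=0$ elsewhere. Then $\|a\|_\infty\le2$ and $\Ex(a_\pi Z_\pi)=1$ on the support of $A$, so that
\[
x=\Ex\,P(aZA)=\Ex\,m_a^RX.
\]
For each outcome, $m_a^RX=m_{\tilde a}^RX$ for some extension $\tilde a$ with $\|\tilde a\|_{\mathrm M}\le2K$. Lemma \ref{lem:moment} therefore bounds $\|m_a^RX\|_{2r,\s}$ outcome by outcome, and no measurable choice of $\tilde a$ is needed. By convexity and \eqref{eq:X},
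\[
\|x\|_{2r,\s}^{2r}\le\Ex\|m_a^RX\|_{2r,\s}^{2r}\le(2K)^{2r}\,r!\,(\kappa\|x\|_2)^{2r}.
\]
Thus $\|x\|_{2r,\s}\le2K^5\sqrt r\,\|x\|_2$ for all $x\in\polE$.

It remains to return to the norms in the statement. The map $\sigma_{\ii/(4r)}$ multiplies $u_{ij}$ by $(q_iq_j)^{-1/(4r)}$, which is at most $K$ on $\E$ by \eqref{eq:Q}. Given $p\ge2$, take $r=\lfloor p\rfloor$, so that $r\le p\le2r$. By \eqref{eq:sym},
\[
\|x\|_p\le\|x\|_{2r}=\|\sigma_{\ii/(4r)}(x)\|_{2r,\s}\le2K^5\sqrt r\,\|\sigma_{\ii/(4r)}(x)\|_2\le2K^6\sqrt p\,\|x\|_2 .
\]
This is the first inequality. The case $p=4$, together with $\|x\|_2^3\le\|x\|_1\|x\|_4^2$, gives $\|x\|_2\le16K^{12}\|x\|_1$, and the second inequality follows.
\end{proof}

\begin{cor}\label{cor:lambda}
A Sidon set with constant $K\ge1$ is a $\Lambda(p)$-set for every $1<p<\infty$, with the constants of Theorem \ref{thm:lambda}.
\end{cor}

\begin{proof}
Let $\E$ be the set and let $a\in\ell^\infty(\E)$. The functional $P(A)\mapsto\sum_\pi\Tr(A_\pi a_\pi)$ on $\polE$ has norm at most $K\|a\|_\infty$. If $\varphi\in C_r(\G)^*$ is a Hahn--Banach extension, then $\tilde a_\pi=[\varphi(u_{ij}^{(\pi)})]$ extends $a$, and $\|\tilde a\|_{\mathrm M}\le K\|a\|_\infty$ by \eqref{eq:conv}. So $\E$ is an interpolation set with constant $K$.
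\end{proof}

\begin{rem}
The order $\sqrt p$ is optimal. The coordinate functions of $\{-1,1\}^{\mathbb N}$ form a Sidon set, and their normalized sums converge, with all moments, to a Gaussian variable. We have not tried to optimize the powers of $K$.
\end{rem}

\end{document}
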